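\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\bar{B}}
\newcommand{\hm}{\hat{m}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}

\begin{document}

\title[Subsonic Euler flows in periodic nozzles]{A Short Proof of the Existence and Uniqueness of Steady Subsonic Euler Flows in Periodic Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C.~Chen and C.~Xie on steady subsonic Euler flows in a two-dimensional periodic nozzle, where the mass flux is subcritical and the Bernoulli function is prescribed on a cross section. When the height of the streamlines is taken as the unknown, one energy estimate reduces the problem to a contraction for the Bernoulli function. This yields existence, as well as uniqueness among all periodic subsonic flows with positive horizontal velocity. The data need only be close to a constant in $C^{1,\alpha}$, and no sign condition at the walls is required. The underlying potential flows and their subsonic-sonic limit are also constructed.
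\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{SecIntro}

Steady subsonic flows in infinitely long nozzles have an extensive theory. Potential flows were constructed up to a critical mass flux in \cite{XX1,DXY}, and their subsonic-sonic limit is usually obtained by compensated compactness \cite{CDSW,XX1}. For nozzles that flatten at infinity, Xie and Xin \cite{XX2} found Euler flows whose Bernoulli function has small variation. The full Euler system and flows with large vorticity were treated in \cite{CDX,DXX,CHWX}. A periodic nozzle has no far field state, so the Bernoulli function is prescribed on a cross section instead. This problem was solved by C.~Chen and Xie \cite{CX}.

The aim of this paper is a short, self-contained proof of the results of \cite{CX}. The density $\rho$ and the velocity $(u,v)$ of a steady isentropic gas obey
\begin{align}
&(\rho u)_{x_1}+(\rho v)_{x_2}=0,\label{mass}\\
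&(\rho u^2+p)_{x_1}+(\rho uv)_{x_2}=0,\qquad
(\rho uv)_{x_1}+(\rho v^2+p)_{x_2}=0.\label{momentum}
\end{align}
The pressure $p=p(\rho)$ is smooth for $\rho>0$, with $p'>0$ and $p''\geq0$. We write $q=\sqrt{u^2+v^2}$ for the speed, $c=\sqrt{p'(\rho)}$ for the sound speed, and $M=q/c$ for the Mach number. Fix an enthalpy $h$, so that $h'=p'/\rho$, and put $H_0=\inf h\geq-\infty$. The Bernoulli function is $B=q^2/2+h(\rho)$.

The nozzle is
\[
\Omega=\{(x_1,x_2): x_1\in\R,\ f_1(x_1)<x_2<f_2(x_1)\},
\]
where $f_1<f_2$ are $L$-periodic functions in $C^{2,\alpha}(\R)$, $0<\alpha<1$, with $f_1(0)=0$ and $f_2(0)=1$. Its walls are $S_i=\{x_2=f_i(x_1)\}$, and $\vec\nu$ is the outer normal. We impose the slip condition and prescribe the mass flux $m$:
\begin{equation}\label{slipflux}
(u,v)\cdot\vec\nu=0\quad\text{on }S_1\cup S_2,\qquad
\int_{f_1(x_1)}^{f_2(x_1)}\rho u\,dx_2=m.
\end{equation}
We also prescribe
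\begin{equation}\label{data}
B(0,x_2)=B_0(x_2),\qquad 0\leq x_2\leq1.
\end{equation}
A \emph{flow} is a solution $(\rho,u,v)\in C^1(\Omega)\cap C(\bar\Omega)$ of \eqref{mass}--\eqref{data} with $\rho>0$ on $\bar\Omega$. It is \emph{subsonic} if $q<c$ on $\bar\Omega$, and \emph{periodic} if it has period $L$ in $x_1$.

The first theorem concerns potential flows and identifies the critical flux.

\begin{thm}\label{ThmPotential}
Let $B_0\equiv\bB>H_0$. There is a number $\hm\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[1.] For each $m\in(0,\hm)$ there is exactly one periodic subsonic flow with $u>0$ on $\bar\Omega$. It is irrotational and belongs to $C^{1,\alpha}(\bar\Omega)$.
\item[2.] Its maximal Mach number is strictly increasing in $m$ and tends to $1$ as $m\uparrow\hm$.
\item[3.] As $m\uparrow\hm$, these flows converge in $L^2_{\rm loc}(\bar\Omega)$, and almost everywhere along a sequence, to a bounded triple $(\hat\rho,\hat u,\hat v)$ with $B=\bB$ and $M\leq1$. Moreover, $\hat v_{x_1}-\hat u_{x_2}=0$ in distributions, and
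\begin{equation}\label{weak}
\int_\Omega\hat\rho\,(\hat u,\hat v)\cdot\nabla\phi\,dx=0
\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\end{equation}
That is, \eqref{mass} and the slip condition hold in the sense of divergence-measure fields.
\end{enumerate}
\end{thm}

The main theorem concerns flows with vorticity.

\begin{thm}\label{ThmMain}
Let $\bB>H_0$ and $m\in(0,\hm)$. There are positive constants $\epsilon_0,c_1,c_2,C$ such that the following statements hold whenever
\begin{equation}\label{small}
\epsilon:=\|B_0-\bB\|_{C^{1,\alpha}([0,1])}\leq\epsilon_0.
\end{equation}
\begin{enumerate}
\item[1.] {\rm(Existence)} Problem \eqref{mass}--\eqref{data} has a periodic solution.
\item[2.] {\rm(Subsonicity and positivity)} This flow satisfies
\begin{equation}\label{uniform}
\sup_{\bar\Omega}(q^2-c^2)<-c_1,\qquad \inf_{\bar\Omega}u>c_2.
\end{equation}
\item[3.] {\rm(Regularity)} $\|(\rho,u,v)\|_{C^{1,\alpha}(\bar\Omega)}\leq C$.
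\item[4.] {\rm(Uniqueness)} It is the only periodic subsonic flow with $u>0$ on $\bar\Omega$.
\end{enumerate}
\end{thm}

\begin{rmk}
These statements contain Theorems 1 and 2 of \cite{CX}. Parts 1 and 2 of Theorem \ref{ThmPotential} determine $\hm$, so the critical flux is the same. In \cite{CX}, smallness is required in the stronger norm of $C^{1,1}$, together with $B_0'(0)\geq0\geq B_0'(1)$. Uniqueness is stated there for flows satisfying \eqref{uniform}, whereas part 4 places no quantitative bound on the competing flow.
\end{rmk}

The proof in \cite{CX} works with the stream function $\psi$, whose equation contains the derivative of $B$ with respect to $\psi$. That equation is truncated and solved on an exhaustion of $\Omega$. Periodicity is deduced from uniqueness in the infinite nozzle, the truncation is removed by continuation in the flux, and \eqref{data} is achieved by Schauder's fixed point theorem. Uniqueness of the Euler flow takes a further argument, with Moser iteration and gradient estimates.

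Here the unknown is the height of the streamlines. Its equation is in divergence form, and $B$ appears undifferentiated inside the divergence. For given $B=b(\psi)$, the implicit function theorem solves it in a space of periodic functions. Testing with the difference of two solutions then shows that \eqref{data} is a fixed point equation for a contraction in $L^2$. Existence and uniqueness both come from this one estimate, Proposition \ref{PropEstimate}.

Several ingredients come from earlier work. The change of variables is the classical von Mises, or Euler--Lagrange, transformation, and the elliptic equation for the height is taken from \cite{CCF}. It is used for uniqueness in \cite{CHWX}, and for existence with piecewise $C^{1,\alpha}$ data and no sign conditions in \cite{CDY}. In these two papers $b$ is determined in advance by upstream data, while here it is unknown. A fixed point problem on the section $x_1=0$ already appears in \cite{CX}. Convexity of the set of subsonic states is used for global uniqueness in \cite{BDX}, for the irrotational Euler--Poisson system. Lemma \ref{LemCompare} follows the comparison argument of \cite{XX1,CX}. For the sonic limit, we replace compensated compactness by the standard monotonicity argument for elliptic operators.

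Section \ref{SecForm} constructs the potential flows and derives the equation for the height. Section \ref{SecBVP} solves this equation and proves the energy estimate. Theorem \ref{ThmMain} is deduced in Section \ref{SecEuler}.

\section{Formulations of the Euler Flows and Proof of Theorem \ref{ThmPotential}}\label{SecForm}

\subsection{Bernoulli's Law and the Stream Function}

Fix $s>H_0$. Since $p'$ is nondecreasing, $h(\rho)\to\infty$ as $\rho\to\infty$. The states with $B=s$ are therefore given by
\[
q^2=2(s-h(\rho)),\qquad 0<\rho\leq\bar\varrho(s):=h^{-1}(s).
\]
On them, $c^2-q^2=p'+2h-2s$ is strictly increasing in $\rho$ and is positive at $\bar\varrho(s)$. It is negative for small $\rho$, because either $p'(0+)=0$ or $h(0+)=-\infty$. Let $\varrho(s)$ be its zero, and let $\Sigma(s)$ be the value of $\rho q$ there. Since
\[
\frac{d}{d\rho}(\rho q)^2=-2\rho(c^2-q^2),
\]
the momentum $\rho q$ decreases from $\Sigma(s)$ to $0$ on $[\varrho(s),\bar\varrho(s)]$. Thus, for $\xi\in\R^2$ with $|\xi|\leq\Sigma(s)$, the equation
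\begin{equation}\label{Bernoulli}
\frac{|\xi|^2}{2\rho^2}+h(\rho)=s
\end{equation}
has a unique root $\rho=H(\xi,s)$ in that interval, and the root is continuous in $\xi$. The Mach number is a continuous, strictly increasing function of $|\xi|$ which equals $1$ at $|\xi|=\Sigma(s)$. The $\rho$-derivative of the left side of \eqref{Bernoulli} is $(c^2-q^2)/\rho$. By the implicit function theorem, the set $\{s>H_0,\ |\xi|<\Sigma(s)\}$ is open and $H$ is smooth on it.

Conditions \eqref{mass} and \eqref{slipflux} hold if and only if there is a stream function $\psi$ with
\begin{equation}\label{stream}
\nabla\psi=(-\rho v,\rho u),\qquad \psi=0\text{ on }S_1,\qquad\psi=m\text{ on }S_2.
\end{equation}
It is periodic if $(\rho,u,v)$ is. Given \eqref{mass}, the equations \eqref{momentum} say that the vector
\begin{equation}\label{defE}
E:=\rho\,(u\partial_{x_1}+v\partial_{x_2})(u,v)+\nabla p
=\rho\nabla B+\rho\,\omega\,(-v,u)
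\end{equation}
vanishes, where $\omega=v_{x_1}-u_{x_2}$.

\subsection{Linear Theory}

Let $G$ be $\Omega$ or the strip $Q=\R\times(0,m)$. From now on all function spaces on $G$ consist of functions that are $L$-periodic in the first variable. We write $G_L$ for the part of $G$ over $(0,L)$, and $C_0^{2,\alpha}(\bar G)$ for the functions in $C^{2,\alpha}(\bar G)$ that vanish on $\partial G$. The map $x\mapsto\exp(2\pi i(x_1+ix_2)/L)$ identifies $G$, modulo the period, with a bounded planar domain of class $C^{2,\alpha}$. Hence the following textbook facts apply. In them, $a$ is a matrix field on $\bar G$ with $\lambda|\zeta|^2\leq a\zeta\cdot\zeta$ and $|a|\leq\Lambda$, where $\lambda>0$.

\begin{enumerate}
\item[(F1)] (Maximum principle and Hopf's lemma; \cite[Theorems 8.1 and 3.5, Lemma 3.4]{GT}.) If $a\in C^1$, a weak solution $w\in C^1(\bar G)$ of $\Div(a\nabla w)=0$ attains its extrema on $\partial G$. If $w\in C^2(\bar G)$ is not constant, its outer normal derivative is positive at boundary maxima and negative at boundary minima.
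\item[(F2)] (Solvability; \cite[Theorem 6.14]{GT}.) If $a\in C^{1,\alpha}$, then $w\mapsto\Div(a\nabla w)$ is an isomorphism from $C_0^{2,\alpha}(\bar G)$ onto $C^\alpha(\bar G)$.
\item[(F3)] (H\"older estimates in the plane; \cite[Theorems 13.4 and 6.6]{GT}.) Let $a$ be continuous. Suppose that $w\in C^{2,\alpha}(\bar\Omega)$ is constant on each wall, $\sum a_{ij}\partial_{ij}w=0$, and $\|w\|_{C^1}\leq R$. Then $\|w\|_{C^{1,\beta}}\leq C$, where $\beta\in(0,\alpha]$ and $C$ depend only on $\lambda,\Lambda,R,\Omega$. If also $\|a\|_{C^\gamma}\leq R$ for some $\gamma\in(0,\alpha]$, then $\|w\|_{C^{2,\gamma}}\leq C(\gamma,\lambda,\Lambda,R,\Omega)$.
\end{enumerate}

We also use that composition with a smooth function, defined on an open set $U\subset\R^k$, is a $C^1$ map from $\{g\in C^{1,\alpha}(\bar G;\R^k):g(\bar G)\subset U\}$ to $C^{1,\alpha}(\bar G)$. This follows from Taylor's formula, since $C^{1,\alpha}(\bar G)$ is a Banach algebra.

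\subsection{Potential Flows and Proof of Theorem \ref{ThmPotential}}

In this subsection $\Sigma=\Sigma(\bB)$ and $A(\xi)=\xi/H(\xi,\bB)$. The map $A$ is bounded on the disc $|\xi|\leq\Sigma$. In the open disc, differentiating \eqref{Bernoulli} gives
\begin{equation}\label{DA}
DA(\xi)=\frac{I}{\rho}+\frac{\xi\otimes\xi}{\rho^3(c^2-q^2)}\geq\frac{I}{\bar\varrho(\bB)}.
\end{equation}
We look for $\psi\in C^{2,\alpha}(\bar\Omega)$, with $|\nabla\psi|<\Sigma$ on $\bar\Omega$, such that
\begin{equation}\label{potential}
\Div A(\nabla\psi)=0\text{ in }\Omega,\qquad\psi=0\text{ on }S_1,\qquad\psi=m\text{ on }S_2.
\end{equation}
Given such a $\psi$, put $\rho=H(\nabla\psi,\bB)$ and define $(u,v)$ by \eqref{stream}. Then $B=\bB$ and $\omega=-\Div A(\nabla\psi)=0$. By \eqref{defE}, this is a periodic subsonic flow.

\begin{lem}\label{LemCompare}
For each $m\geq0$, problem \eqref{potential} has at most one solution $\psi_m$. If $m>0$, then $\partial_{x_2}\psi_m>0$ on $\bar\Omega$. The quantity $\mu(m)=\max|\nabla\psi_m|$ is strictly increasing on the set of $m\geq0$ for which $\psi_m$ exists.
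\end{lem}

\begin{proof}
Let $\psi_m$ and $\psi_{m'}$ be solutions with $0\leq m\leq m'$. Their difference $w=\psi_{m'}-\psi_m$ solves $\Div(a\nabla w)=0$, where $a=\int_0^1DA(\nabla\psi_m+\tau\nabla w)\,d\tau$. It equals $0$ on $S_1$ and $m'-m$ on $S_2$. By (F1), $w=0$ if $m=m'$, and $\partial_{x_2}w>0$ on both walls if $m<m'$. Comparing also with $\psi_0=0$, we obtain
\[
0<\partial_{x_2}\psi_m<\partial_{x_2}\psi_{m'}\quad\text{on }\partial\Omega
\qquad\text{whenever }0<m<m'.
\]
Since $|\nabla\psi_m|=\sqrt{1+(f_i')^2}\,\partial_{x_2}\psi_m$ on $S_i$, the maximum of $|\nabla\psi_m|$ over the walls is strictly increasing.

For each unit vector $e$, the derivative $\partial_e\psi_m$ is a weak solution of $\Div(DA(\nabla\psi_m)\nabla\partial_e\psi_m)=0$. By (F1), both $\partial_{x_2}\psi_m$ and $|\nabla\psi_m|=\max_e\partial_e\psi_m$ are controlled by their values on the walls: the first attains its minimum there, and the second its maximum.
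\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPotential}]
Put $\ell=(x_2-f_1)/(f_2-f_1)$. Let $J$ be the set of $m\in\R$ for which \eqref{potential} is solvable. It contains $0$. It is open, by (F2) and the implicit function theorem applied to
\[
C_0^{2,\alpha}(\bar\Omega)\times\R\ni(w,m)\longmapsto\Div A(\nabla w+m\nabla\ell)\in C^\alpha(\bar\Omega).
\]
It is bounded, because $|m|=|\psi(0,1)-\psi(0,0)|<\Sigma$. Let $\hm$ be the least positive number outside $J$. Lemma \ref{LemCompare} gives the existence assertion of part 1 and the monotonicity in part 2. The uniqueness assertion is the case $B_0\equiv\bB$ of Theorem \ref{ThmMain}, whose proof uses only the existence just shown.

Suppose that $\sup_{0<m<\hm}\mu(m)<\Sigma$. Then the equations \eqref{potential} for $0<m<\hm$, written in nondivergence form with coefficients $DA(\nabla\psi_m)$, are uniformly elliptic. By (F3), $\psi_m$ is bounded in $C^{1,\beta}$, hence in $C^{2,\beta}$, and hence in $C^{2,\alpha}$. Along a sequence $m\uparrow\hm$ it converges in $C^2$ to a solution of \eqref{potential} with flux $\hm$. This contradicts $\hm\notin J$. So $\mu(m)\to\Sigma$, which proves part 2.

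Finally, let $0<m<m'<\hm$, and put $w=\psi_{m'}-\psi_m$ and $F=A(\nabla\psi_{m'})-A(\nabla\psi_m)$. The field $F$ is divergence free and uniformly bounded, and $w-(m'-m)\ell$ vanishes on the walls. By \eqref{DA},
\[
\frac1{\bar\varrho(\bB)}\int_{\Omega_L}|\nabla w|^2\leq\int_{\Omega_L}F\cdot\nabla w
=(m'-m)\int_{\Omega_L}F\cdot\nabla\ell\leq C(m'-m).
\]
Thus $\nabla\psi_m$ converges in $L^2(\Omega_L)$ as $m\uparrow\hm$. The triple $(\rho,u,v)$ is a continuous function of $\nabla\psi_m$ on the closed disc of radius $\Sigma$. So it converges in $L^2(\Omega_L)$ too, and almost everywhere along a sequence. The relations $B=\bB$, $M\leq1$, $\omega=0$ and \eqref{weak} hold for each $m<\hm$, and they pass to the limit by dominated convergence.
\end{proof}

\subsection{Streamline Formulation of General Euler Flows}

For $s>H_0$ put
\[
K(s)=\Big\{\eta\in\R^2:\eta_2>\sqrt{1+\eta_1^2}\,\big/\,\Sigma(s)\Big\}.
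\]
This set is convex, being the region above the graph of a convex function. On the open set $\mcU=\{(\eta,s):s>H_0,\ \eta\in K(s)\}$, the formulas
\begin{equation}\label{state}
\rho=H\Big(\frac{(-\eta_1,1)}{\eta_2},s\Big),\qquad
u=\frac1{\rho\eta_2},\qquad v=\frac{\eta_1}{\rho\eta_2}
\end{equation}
give a smooth parametrization of all subsonic states with $u>0$. Its inverse is $\eta=(v/u,1/(\rho u))$, $s=B$. Define
\[
N(\eta,s)=\big(v,\ p(\rho)\big)\qquad\text{for }(\eta,s)\in\mcU.
\]

\begin{lem}\label{LemElliptic}
On $\mcU$ we have $D_\eta N\,\zeta\cdot\zeta>0$ for every $\zeta\neq0$.
\end{lem}

\begin{proof}
Let a dot denote the derivative in $\eta$ in the direction $\zeta$, with $s$ fixed. Then $\dot p=c^2\dot\rho$ and
\[
\zeta_1=\frac{\dot v}{u}-\frac{v\dot u}{u^2},\qquad
\zeta_2=-\frac{\dot\rho}{\rho^2u}-\frac{\dot u}{\rho u^2},\qquad
u\dot u+v\dot v+\frac{\dot p}{\rho}=0.
\]
Hence
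\[
\dot v\,\zeta_1+\dot p\,\zeta_2
=\frac1u\Big(\dot u^2+\dot v^2-\frac{(u\dot u+v\dot v)^2}{c^2}\Big)
\geq\frac{1-M^2}{u}\,(\dot u^2+\dot v^2).
\]
If $\dot u=\dot v=0$, then $\dot\rho=0$, and so $\zeta=0$.
\end{proof}

Given $b\in C^1([0,m])$, consider the problem
\begin{equation}\label{BVP}
\left\{
\begin{aligned}
&\Div N\big(\nabla\varphi(z),b(z_2)\big)=0\quad\text{in }Q,\\
&\varphi(z_1,0)=f_1(z_1),\qquad\varphi(z_1,m)=f_2(z_1).
\end{aligned}
\right.
\end{equation}
A solution means a periodic function $\varphi\in C^2(Q)\cap C^1(\bar Q)$ with $(\nabla\varphi,b)\in\mcU$ on $\bar Q$. In particular $\partial_{z_2}\varphi>0$, so that $f_1\leq\varphi\leq f_2$ and $\varphi(0,\cdot)$ maps $[0,m]$ onto $[0,1]$.

\begin{prop}\label{PropEquiv}
Let $B_0\in C^1([0,1])$. Periodic subsonic flows with $u>0$ on $\bar\Omega$ correspond one-to-one to pairs $(\varphi,b)$ that satisfy \eqref{BVP} and
\begin{equation}\label{fixed}
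b(z_2)=B_0\big(\varphi(0,z_2)\big),\qquad0\leq z_2\leq m.
\end{equation}
The state of the gas at the point $(z_1,\varphi(z))$ is given by \eqref{state} with $(\eta,s)=(\nabla\varphi(z),b(z_2))$.
\end{prop}

\begin{proof}
Suppose that $\rho,u>0$ and that \eqref{stream} holds. Then $x\mapsto z=(x_1,\psi(x))$ is a diffeomorphism from $\bar\Omega$ onto $\bar Q$. Its inverse has the form $z\mapsto(z_1,\varphi(z))$, where $\varphi$ takes the boundary values in \eqref{BVP} and
\begin{equation}\label{gradphi}
\nabla\varphi=\Big(\frac vu,\ \frac1{\rho u}\Big).
\end{equation}
Conversely, suppose that $\varphi$ takes these boundary values and satisfies \eqref{gradphi} with $\rho,u>0$. Then $z\mapsto(z_1,\varphi(z))$ is a diffeomorphism from $\bar Q$ onto $\bar\Omega$, and the second component of its inverse satisfies \eqref{stream}. Periodicity is preserved in both directions.

By the chain rule, $u\,\partial_{z_1}=u\,\partial_{x_1}+v\,\partial_{x_2}$ and $\rho u\,\partial_{z_2}=\partial_{x_2}$. Thus \eqref{defE} gives
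\[
uE_1+vE_2=\rho u\,\partial_{z_1}B,\qquad
E_2=\rho u\,(\partial_{z_1}v+\partial_{z_2}p).
\]
Since $\rho,u>0$, we have $E=0$ if and only if $B$ is a function $b(z_2)$ and $\Div_z(v,p)=0$. For subsonic states, \eqref{gradphi} shows that $(v,p)=N(\nabla\varphi,B)$. Finally, \eqref{data} becomes \eqref{fixed}.
\end{proof}

\section{Analysis of the Boundary Value Problem for the Height Function}\label{SecBVP}

Fix $m\in(0,\hm)$. Let $\bar\varphi$ be the height function of the potential flow $\psi_m$. Since $\psi_m\in C^{2,\alpha}(\bar\Omega)$ and $\partial_{x_2}\psi_m>0$, it belongs to $C^{2,\alpha}(\bar Q)$, and it solves \eqref{BVP} with $b\equiv\bB$. Choose $r>0$ so small that the compact set
\[
\mcK=\big\{(\eta,s):\dist\big(\eta,\nabla\bar\varphi(\bar Q)\big)\leq2r,\ |s-\bB|\leq r\big\}
\]
lies in $\mcU$. By Lemma \ref{LemElliptic}, there are $\lambda,\Lambda>0$ such that
\begin{equation}\label{bounds}
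D_\eta N\,\zeta\cdot\zeta\geq\lambda|\zeta|^2,\qquad|\partial_sN|\leq\Lambda\qquad\text{on }\mcK.
\end{equation}

\subsection{Existence of Solutions}

\begin{prop}\label{PropLocal}
There is a positive $\delta\leq\min\{r,\lambda r/(4\Lambda)\}$ such that, for every $b$ in
\[
\mcS=\big\{b\in C^{1,\alpha}([0,m]):\|b-\bB\|_{C^{1,\alpha}}\leq\delta\big\},
\]
problem \eqref{BVP} has a solution $\varphi_b$ with $\|\varphi_b-\bar\varphi\|_{C^{2,\alpha}(\bar Q)}\leq r$.
\end{prop}

\begin{proof}
The map
\[
C_0^{2,\alpha}(\bar Q)\times C^{1,\alpha}([0,m])\ni(w,b)\longmapsto
\Div N(\nabla\bar\varphi+\nabla w,b)\in C^\alpha(\bar Q)
\]
is $C^1$ near $(0,\bB)$ and vanishes there. Its derivative in $w$ at that point is $w\mapsto\Div(D_\eta N(\nabla\bar\varphi,\bB)\nabla w)$, which is an isomorphism by \eqref{bounds} and (F2). The implicit function theorem gives the claim.
\end{proof}

\subsection{Dependence on the Bernoulli Function}

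In the next estimate, only one of the two solutions is assumed to be near $\bar\varphi$.

\begin{prop}\label{PropEstimate}
There is a constant $C_1$ with the following property. Let $b\in\mcS$, let $\tilde b\in C^1([0,m])$ satisfy $|\tilde b-\bB|\leq\delta$, and let $\tilde\varphi$ be any solution of \eqref{BVP} with $\tilde b$ in place of $b$. Then $w=\tilde\varphi-\varphi_b$ satisfies
\begin{equation}\label{key}
\|w\|_{L^2(Q_L)}+\|w(0,\cdot)\|_{L^2(0,m)}\leq C_1\|\tilde b-b\|_{L^2(0,m)}.
\end{equation}
\end{prop}

\begin{proof}
Put $\Phi(t)=t\min\{t,r\}$. We use twice that
\begin{equation}\label{Young}
2\sigma t\leq\sigma^2+\Phi(t)\qquad\text{for }0\leq\sigma\leq r/2,\quad t\geq0.
\end{equation}
For $t\leq r$ this is Cauchy's inequality, and for $t>r$ we have $2\sigma t\leq rt=\Phi(t)$. All integrals below are over $Q_L$ unless limits are shown.

Since $w$ is periodic and vanishes on $\partial Q$, testing both equations with $w$ gives
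\begin{multline}\label{identity}
\int\big(N(\nabla\tilde\varphi,\tilde b)-N(\nabla\varphi_b,\tilde b)\big)\cdot\nabla w\\
=\int\big(N(\nabla\varphi_b,b)-N(\nabla\varphi_b,\tilde b)\big)\cdot\nabla w.
\end{multline}
Fix a point of $Q$ where $\nabla w\neq0$, and let $\eta_\tau=\nabla\varphi_b+\tau\nabla w$ for $0\leq\tau\leq1$. Because $|\nabla\varphi_b-\nabla\bar\varphi|\leq r$, we have $(\eta_\tau,\tilde b)\in\mcK$ for $\tau\leq\min\{1,r/|\nabla w|\}$. Both endpoints of the segment lie in the convex set $K(\tilde b)$, so the whole segment does. By Lemma \ref{LemElliptic} and \eqref{bounds}, the integrand on the left of \eqref{identity} equals
\[
\int_0^1D_\eta N(\eta_\tau,\tilde b)\nabla w\cdot\nabla w\,d\tau\ \geq\ \lambda\,\Phi(|\nabla w|).
\]
The integrand on the right is at most $\lambda g|\nabla w|$, where $g=(\Lambda/\lambda)|\tilde b-b|$. The choice of $\delta$ ensures that $g\leq r/2$. Thus \eqref{Young} gives
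\[
\int\Phi(|\nabla w|)\leq\int g|\nabla w|\leq\frac12\int g^2+\frac12\int\Phi(|\nabla w|),
\]
that is,
\begin{equation}\label{energy}
\int\Phi(|\nabla w|)\leq\frac{L\Lambda^2}{\lambda^2}\,\|\tilde b-b\|_{L^2(0,m)}^2.
\end{equation}

Next, the fundamental theorem of calculus, applied to $w^2$, gives
\[
w^2(z)\leq\int_0^m|\partial_{z_2}(w^2)|\,dz_2,\qquad
w^2(0,z_2)\leq\int_0^L\Big(\frac{w^2}{L}+|\partial_{z_1}(w^2)|\Big)dz_1.
\]
Integrating, we obtain, with $C_0=2(1+m+m/L)$,
\[
Y:=\int w^2+\int_0^mw^2(0,z_2)\,dz_2\leq C_0\int|w||\nabla w|.
\]
Both solutions lie between $f_1$ and $f_2$, so $|w|\leq d:=\max(f_2-f_1)$. Take $\theta=\min\{1/C_0,\ r/(2d)\}$ and apply \eqref{Young} with $\sigma=\theta|w|$. This yields
\[
Y\leq\frac{C_0\theta}{2}\int w^2+\frac{C_0}{2\theta}\int\Phi(|\nabla w|)
\leq\frac Y2+\frac{C_0}{2\theta}\int\Phi(|\nabla w|).
\]
Together with \eqref{energy}, this proves \eqref{key}.
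\end{proof}

\section{Existence and Uniqueness of the Euler Flows}\label{SecEuler}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For $b\in\mcS$ define
\[
Tb=B_0\big(\varphi_b(0,\cdot)\big).
\]
The functions $\varphi_b$ are uniformly bounded in $C^{2,\alpha}$, so the chain rule gives
\[
\|Tb-\bB\|_{C^{1,\alpha}([0,m])}\leq C_2\,\epsilon,
\]
with $C_2$ independent of $b$ and $B_0$. Let $\epsilon_0=\min\{\delta,\ \delta/C_2,\ 1/(2C_1)\}$. Then $T$ maps $\mcS$ into itself. Since $|B_0'|\leq\epsilon$, Proposition \ref{PropEstimate} shows that, for $b$, $\tilde b$ and $\tilde\varphi$ as in its statement,
\begin{equation}\label{contraction}
\big\|B_0(\tilde\varphi(0,\cdot))-Tb\big\|_{L^2(0,m)}\leq\tfrac12\,\|\tilde b-b\|_{L^2(0,m)}.
\end{equation}

\emph{Existence.} Taking $\tilde b\in\mcS$ and $\tilde\varphi=\varphi_{\tilde b}$ in \eqref{contraction}, we see that $T$ is a contraction for the $L^2$ metric. By the Arzel\`a--Ascoli theorem, $\mcS$ is compact in $C^1([0,m])$, and hence complete in that metric. So $T$ has a fixed point $b\in\mcS$. The pair $(\varphi_b,b)$ satisfies \eqref{BVP} and \eqref{fixed}, and Proposition \ref{PropEquiv} turns it into a periodic flow.

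\emph{Subsonicity, positivity and regularity.} The pair $(\nabla\varphi_b,b)$ takes values in the compact set $\mcK\subset\mcU$. On $\mcK$, the functions $c^2-q^2$, $u$ and $\eta_2$ have positive minima. The first two give \eqref{uniform}. The third shows that the inverse of $z\mapsto(z_1,\varphi_b(z))$ has bounded derivatives up to order two. The flow is a smooth function of $(\nabla\varphi_b,b)$, which is bounded in $C^{1,\alpha}$, composed with this inverse. This gives part 3. None of these bounds depends on $B_0$.

\emph{Uniqueness.} Take any periodic subsonic flow with $u>0$ on $\bar\Omega$, and let $(\tilde\varphi,\tilde b)$ be the pair given by Proposition \ref{PropEquiv}. Then $\tilde b=B_0(\tilde\varphi(0,\cdot))$, so $|\tilde b-\bB|\leq\epsilon\leq\delta$. Since $Tb=b$, inequality \eqref{contraction} reads
\[
\|\tilde b-b\|_{L^2(0,m)}\leq\tfrac12\,\|\tilde b-b\|_{L^2(0,m)}.
\]
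Hence $\tilde b=b$, and \eqref{key} gives $\tilde\varphi=\varphi_b$. The two flows therefore coincide.
\end{proof}

\end{document}
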